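\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\APL}{A_{\mathrm{PL}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
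\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{A formality criterion for families of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the derived direct image of the constant sheaf under a smooth projective morphism is formal as a sheaf of commutative dg algebras. For families of complex curves of genus at least two, we prove that this happens if and only if the family is isotrivial. The obstruction is a Kaledin class attached to the monodromy. Near a singular fibre, we identify its leading term with the energy of a charge on the dual graph. We also deduce that a curve of genus at least two over a $p$-adic field has potentially good reduction if and only if the Kaledin class of its Galois action vanishes.
\end{abstract}
\maketitle

\tableofcontents

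\section*{Introduction}

A differential graded algebra is \emph{formal} when a chain of quasi-isomorphisms joins it to its cohomology. Two classical theorems of this kind apply to a smooth projective morphism $\pi\colon X\to B$ of complex varieties. By Deligne, Griffiths, Morgan and Sullivan \cite{DGMS}, the cochain algebra of each fibre is formal. By Deligne \cite{De}, the complex $R\pi_*\bQ$ is the direct sum of its cohomology sheaves. The first theorem ignores the base, and the second ignores the product. We call the family \emph{formal} if both hold at once, that is, if $R\pi_*\bQ$ is formal as a sheaf of commutative dg algebras.

For a single algebra there are complete criteria. Building on Kaledin \cite{Ka}, Lunts \cite{Lu} and Manetti \cite{Ma}, Melani and Rubi\'o \cite{MR} proved that an algebra over a Koszul operad is formal exactly when its \emph{Kaledin class} vanishes, or equivalently when the \emph{Euler derivation} of its cohomology survives in the operadic spectral sequence. They proposed formality in families as a next step. For families in the sense of Kaledin, which are algebras over a base ring, such criteria have been obtained by Emprin \cite{Em1,Em2}. The family of algebras coming from $\pi$ is of another nature. It is locally constant and all its members are formal, so the difficulty lies in the monodromy.

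Voisin \cite{Vo} asked the weaker question of whether Deligne's decomposition can be made multiplicative in the derived category. She showed that this is not possible in general, and that it is possible for families of K3 surfaces after shrinking the base. For curves, the first obstruction is the Johnson--Morita class \cite{Jo,Mo1}, the topological counterpart of the Ceresa cycle. It does not decide which families are formal. It vanishes on every hyperelliptic family, and Corey, Ellenberg and Li \cite{CEL} showed that it is torsion around every singular fibre.

The purpose of this paper is to decide the question for all families of curves of genus at least two. In the spirit of \cite{MR}, we attach to a family a Kaledin class $K_\pi$, which measures the failure of the monodromy to fix an Euler derivation of the Malcev Lie algebra of the fibre. It has truncations $K_\pi^{\leq n}$, and $K_\pi^{\leq 1}$ is the Johnson--Morita class. Our main result is the following.

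\begin{thm*}[see Theorem \ref{thm:main}]
Let $\pi\colon X\to B$ be a smooth projective family of curves of genus $g\geq 2$ over a smooth connected complex variety. The following are equivalent:
\begin{enumerate}
\item the family is formal;
\item the Kaledin class $K_\pi$ vanishes;
\item the truncated class $K_\pi^{\leq 2}$ vanishes;
\item the family is isotrivial.
\end{enumerate}
\end{thm*}

Nothing is assumed about the size of the monodromy group. In particular, a non-isotrivial family of such curves never becomes formal after shrinking the base or passing to a finite cover. Hyperelliptic families show that the truncation in $(3)$ is optimal.

The heart of the proof is a local statement. The monodromy around a singular stable fibre is a \emph{positive multitwist}, a product of positive powers of Dehn twists along disjoint essential curves. We put its logarithm in a normal form $N_0+N_2+\cdots$, where $N_0$ is the action on homology. We then show that $N_2$ is given by the energy of a Lie algebra valued charge on the dual graph. An energy is a sum of squares, so the contributions of different nodes cannot cancel.

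\begin{thm*}[see Theorem \ref{thm:local}]
For every positive multitwist $\phi$ of a closed surface of genus $g\geq2$, one has $K_\phi^{\leq 1}=0$ and $K_\phi^{\leq 2}\neq 0$.
\end{thm*}

This has an arithmetic consequence. Oda \cite{Od} proved that a curve has good reduction if inertia acts trivially on its pro-$\ell$ fundamental group, up to inner automorphisms. For potentially good reduction it turns out to be enough that inertia preserves a grading, whatever its action on the Jacobian may be.

\begin{cor*}[see Corollary \ref{cor:reduction}]
A curve of genus $g\geq 2$ over a $p$-adic field has potentially good reduction if and only if the Kaledin class of the Galois action on its $\ell$-adic Malcev Lie algebra vanishes, where $\ell\neq p$.
\end{cor*}

This should be compared with a recent theorem of Petrov and Zavyalov \cite{PZ}, according to which the weight-monodromy property implies formality of the underlying algebra. For curves without potentially good reduction, our result says that the resulting grading of the Malcev Lie algebra is never compatible with the monodromy. The parallel question of compatibility with mixed Hodge structures is studied by Magalh\~aes \cite{Mg}. For hyperelliptic curves, the second order extension in the fundamental group was related to higher cycles by Colombo \cite{Co}.

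Several earlier ideas enter the local computation. The description of the monodromy by a graph of groups is due to Asada, Matsumoto and Oda \cite{AMO}. When the dual graph is a tree, our local theorem reduces to their results and to \cite{Od}. Kawazumi and Kuno \cite{KK} gave a general formula for the logarithm of a Dehn twist. The closest work to ours is that of Betts and Dogra \cite{BD}, who found the Laplace equation of Section \ref{sect:multitwist} when computing how the monodromy depends on the base point. That dependence is an inner derivation, whereas we need the class of the monodromy modulo inner derivations. Our choice of coordinates is an analogue on graphs of Kawazumi's harmonic Magnus expansion \cite{Kw}, and of the Coulomb gauge in gauge theory. Similar energies occur in Zhang's work on the Gross--Schoen cycle \cite{Zh}.

\medskip

The paper is organized as follows. Section \ref{sect:recollections} fixes the definition of a formal family and recalls what we need about Malcev Lie algebras. In Section \ref{sect:kaledin} we construct the Kaledin class of a family. Section \ref{sect:multitwist} contains the normal form of a multitwist, and Section \ref{sect:energy} the proof that its quadratic term is non-zero. In Section \ref{sect:criterion} we prove the main theorem, an application to families of higher dimension, and the reduction criterion. The last section treats some examples.

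\subsection*{Future directions}

Our criterion is complete only in relative dimension one. In higher dimension we obtain a necessary condition (Corollary \ref{cor:pencil}), and we say nothing about simply connected fibres. It would be interesting to know whether the Hodge--Riemann relations on the special fibre can replace the positivity used here.

The algebraicity of the family is also essential to our argument. We do not know whether every subgroup of the mapping class group with vanishing Kaledin class is finite.

\section{Recollections on homotopy types in families}\label{sect:recollections}

\subsection{Notations and conventions}

Coefficients are taken in a field $\bK$ of characteristic $0$. Commutative dg algebras are unital and non-negatively graded, and $\APL$ is Sullivan's functor of polynomial forms. Varieties are complex and carry the analytic topology, except in Section \ref{sect:reduction}. A \emph{family} is a smooth projective morphism $\pi\colon X\to B$ with connected fibres over a smooth connected variety. It is \emph{isotrivial} if all its fibres are isomorphic.

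The free Lie algebra on a vector space $H$ is denoted by $\bL(H)$. Maps between complete Lie algebras are continuous. We view the group $\exp\fL$ of a pronilpotent Lie algebra $\fL$ inside its completed enveloping algebra. Paths are composed from left to right, and $(A,B)=ABA^{-1}B^{-1}$.

\subsection{Formal families}

Let $\cA_\pi$ be the sheaf of commutative dg algebras on $B$ associated to $U\mapsto \APL(\pi^{-1}U)$. Its underlying complex represents $R\pi_*\bK$.

\begin{defi}
The family $\pi$ is \emph{formal} if $\cA_\pi$ is joined to $\bigoplus_i R^i\pi_*\bK[-i]$ by a chain of quasi-isomorphisms of sheaves of commutative dg algebras.
\end{defi}

The derived sections of a sheaf of commutative dg algebras form such an algebra in a functorial way \cite{Na}. If the cohomology sheaves are locally constant, the derived sections over a ball are quasi-isomorphic to each stalk over that ball. Hence $\pi_1(B)$ acts on the stalk in the homotopy category of commutative dg algebras, and quasi-isomorphisms of sheaves respect these actions. For $\cA_\pi$ this is the usual monodromy action on $\APL(Y)$, where $Y$ is the fibre. We obtain the following consequence of formality, which is the only one that we use.

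\begin{lem}\label{lem:monodromy}
If $\pi$ is formal, there is an isomorphism $\APL(Y)\simeq H^*(Y)$ in the homotopy category under which $\pi_1(B)$ acts by automorphisms of the graded algebra $H^*(Y)$. \qed
\end{lem}

\subsection{Malcev Lie algebras}\label{sect:malcev}

We refer to \cite{Su,Mr} for the following facts. The $1$-minimal model of a commutative dg algebra with $H^0=\bK$ and finite-dimensional $H^1$ is the Chevalley--Eilenberg algebra of a pronilpotent Lie algebra. An isomorphism in the homotopy category induces an isomorphism of these Lie algebras, well defined up to inner automorphisms.

For $\APL(Y)$ one obtains the Malcev Lie algebra $\fp=\fp(Y)$ of $\pi_1(Y)$, compatibly with the outer action of homeomorphisms. For $H^*(Y)$ one obtains the completion of a graded Lie algebra generated in degree one, on which automorphisms of $H^*(Y)$ act by graded automorphisms. If $Y$ is smooth and projective, the two Lie algebras are isomorphic, already over $\bQ$.

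In particular, for a closed oriented surface $\Sigma$ of genus $g$, the Lie algebra $\fp(\Sigma)$ is isomorphic to the completion of
\begin{equation}\label{eq:surface}
\bL(x_1,y_1,\dots,x_g,y_g)\Big/\Big(\sum_{j}[x_j,y_j]\Big).
\end{equation}
Its centre is trivial when $g\geq 2$, see \cite{AK}.

\section{The Kaledin class of a family}\label{sect:kaledin}

In this section $\fp$ is the Malcev Lie algebra of a smooth projective variety, and $\fp=\fp^1\supset\fp^2\supset\cdots$ is its closed lower central series.

\subsection{Euler derivations}

Let $\fd$ be the Lie algebra of derivations of $\fp$ modulo inner derivations. The group $\Out(\fp)$ acts on $\fd$ by conjugation. It preserves the filtration in which $F^k\fd$ consists of the classes of derivations sending $\fp$ into $\fp^{k+1}$.

\begin{defi}
An \emph{Euler derivation} is an element of $\fd$ which induces the identity of $\fp/\fp^2$. The set of Euler derivations is denoted by $\cE$.
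\end{defi}

Choose an isomorphism of $\fp$ with the completion of a graded Lie algebra generated in degree one. Then $\fd=\prod_{k\geq0}\fd_k$, where the finite-dimensional space $\fd_k$ consists of the classes of derivations raising the degree by $k$, and $F^n\fd=\prod_{k\geq n}\fd_k$. Multiplication by the degree is an Euler derivation $\epsilon\in\fd_0$, and
\[ [\epsilon,\delta]=k\delta \quad\text{for } \delta\in\fd_k . \]
Thus $\cE=\epsilon+F^1\fd$ is an affine space on which $\Out(\fp)$ acts.

\begin{defi}
Let $\Gamma\to\Out(\fp)$ be a group homomorphism. Its \emph{Kaledin class}
\[ K_\Gamma\in H^1(\Gamma,F^1\fd) \]
is the class of the cocycle $\gamma\mapsto\gamma\cdot\epsilon-\epsilon$. The \emph{truncation} $K_\Gamma^{\leq n}$ is its image in $H^1(\Gamma,F^1\fd/F^{n+1}\fd)$. We write $K_\pi$ for the class of the monodromy action of a family $\pi$, and $K_\phi$ for that of the action of $\bZ$ generated by an automorphism $\phi$.
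\end{defi}

The class $K_\Gamma$ does not depend on $\epsilon$. It vanishes if and only if $\Gamma$ fixes a point of $\cE$, and $K_\Gamma^{\leq n}$ vanishes if and only if $\Gamma$ fixes a point of $\cE/F^{n+1}\fd$. For an action defined over $\bQ$, the latter condition is the solvability of a rational linear system in finitely many unknowns, so it does not depend on $\bK$.

\begin{remark}
The bar construction of a minimal homotopy commutative model of $Y$ is dual to a dg Lie algebra whose homology in degree zero is $\fp$. Lifts of the operadic Euler derivation of \cite{MR} give in this way, up to sign, Euler derivations in our sense. The Kaledin class of \cite{MR} obstructs the existence of a lift, and $K_\Gamma$ obstructs the existence of an invariant one.
\end{remark}

\begin{prop}\label{prop:formal}
If $\pi$ is a formal family, then $K_\pi=0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:monodromy} and Section \ref{sect:malcev}, there is a grading of $\fp$ for which every element of $\pi_1(B)$ acts by a graded automorphism, up to an inner one. The corresponding Euler derivation is invariant.
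\end{proof}

\subsection{Unipotent automorphisms}

An automorphism $\phi$ of $\fp$ which is unipotent on $\fp/\fp^2$ has a logarithm $N$, which is a derivation. Given a grading as above, we write $N=N_0+N_1+\cdots$ for the decomposition of its class in $\fd$.

\begin{lem}\label{lem:unipotent}
Suppose that $N_1=0$, and that there is a Lie algebra map $\fsl_2\to\fd_0$ whose image contains $N_0$ and commutes with $N_2$. Then $K_\phi^{\leq1}=0$. If $N_2\neq0$ in $\fd_2$, then $K^{\leq2}_\phi\neq0$.
\end{lem}

\begin{proof}
On the finite-dimensional space $\fd/F^{n+1}\fd$ the operator $\ad N$ is nilpotent, and $\phi$ acts as its exponential. So an element is fixed by $\phi$ if and only if it commutes with $N$. Since $[N,\epsilon]\in F^2\fd$, we get $K_\phi^{\leq1}=0$.

Now let $\epsilon+\xi_1+\xi_2$, with $\xi_k\in\fd_k$, commute with $N$ modulo $F^3\fd$. In degree two this reads $[N_0,\xi_2]=2N_2$. The $\fsl_2$-module $\fd_2$ is completely reducible, so its invariants meet the image of $\ad N_0$ only in zero. Hence $N_2=0$.
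\end{proof}

\section{The monodromy of a multitwist}\label{sect:multitwist}

In this section and the next we take $\bK=\bR$. Let $\Sigma$ be a closed oriented surface of genus $g$, and let $\fp=\fp(\Sigma)$.

\begin{defi}
A \emph{positive multitwist} is a mapping class $\phi=\prod_e\tau_e^{n_e}$. Here the $\tau_e$ are the Dehn twists, all of the same handedness, along a non-empty finite set of disjoint simple closed curves, none of which bounds a disc, and the $n_e$ are positive integers.
\end{defi}

Removing an open annulus around each curve leaves compact connected surfaces $S_v$, of genus $g_v$. The \emph{dual graph} $G$ has one vertex $v$ for each $S_v$ and one edge $e$ for each annulus. It is connected, and its first Betti number $r$ satisfies $g=r+\sum_v g_v$. We orient each edge and identify it with the interval $[0,n_e]$. Its initial and final half-edges are denoted by $e^-$ and $e^+$. The half-edges $h$ at $v$ correspond to the boundary circles of $S_v$. We also fix a vertex $v_0$.

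\subsection{Calculus on the dual graph}

A \emph{field} is a collection $f=(f_e)$ of polynomial functions on the intervals $[0,n_e]$. A \emph{potential} is a continuous function on $G$ which is polynomial on each edge, so that its derivative is a field. A \emph{charge} is a measure of the form $f\,dx+\sum_v m_v\delta_v$, with $f$ a field and $\delta_v$ the Dirac mass at $v$. All three may take values in a real vector space. For values in a completed graded space, everything is understood degree by degree.

The outgoing values of a field are $f_{e^-}=f_e(0)$ and $f_{e^+}=-f_e(n_e)$. Its \emph{divergence} is the charge
\[ \dv f=f'\,dx+\sum_v\Big(\sum_{h\text{ at }v}f_h\Big)\delta_v . \]
The real fields of divergence zero are constant on edges, and they form the space $H_1(G,\bR)$. Choose a basis $\eta_1,\dots,\eta_r$ of this space with $\int\eta_i\eta_j\,dx=\delta_{ij}$, and let
\[ Pf=\sum_i\eta_i\int\eta_i f\,dx \]
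be the orthogonal projection onto it.

\begin{lem}\label{lem:graph}
\begin{enumerate}
\item For a potential $\psi$ and a field $f$ one has
\[ \int\psi\,\dv f=-\int\psi' f\,dx. \]
In particular $P\psi'=0$, and $\dv\psi'=0$ only if $\psi$ is constant.
\item Every charge of total mass zero is the divergence of a unique field $f$ with $Pf=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The formula in $(1)$ is integration by parts on each edge. Its two consequences follow by taking $f=\eta_i$ and $f=\psi'$. For $(2)$, integrating on each edge reduces us to a charge supported at the vertices. Such a charge is a combination of differences $\delta_v-\delta_w$, and $\delta_v-\delta_w$ is the divergence of the unit flow along a path from $v$ to $w$. Finally we subtract the projection. Uniqueness holds because $P$ is the identity on fields of divergence zero.
\end{proof}

\subsection{An adapted grading}

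For each vertex $v$, let $H_v$ be the vector space with basis $\alpha_{v,j},\beta_{v,j}$ for $1\leq j\leq g_v$. Let $H$ be the direct sum of the $H_v$ and of the space with basis $a_i,b_i$ for $1\leq i\leq r$. Put
\[ \mu_v=\sum_j[\alpha_{v,j},\beta_{v,j}],\qquad \omega=\sum_i[a_i,b_i]+\sum_v\mu_v, \]
and let $\fL$ be the completion of $\bL(H)/(\omega)$. We define two $\fL$-valued fields and a charge by
\[ a=\sum_i\eta_i\,a_i,\qquad b=\sum_i\eta_i\,b_i,\qquad \rho=[a,b]\,dx+\sum_v\mu_v\,\delta_v . \]
The total mass of $\rho$ is $\omega$, which is zero in $\fL$. The degree $k$ part of an $\fL$-valued object is indicated by a superscript $(k)$.

\begin{lem}\label{lem:E}
There is an $\fL$-valued field $E$ such that
\begin{equation}\label{eq:gauss}
PE=a,\qquad \dv E=[E,b]\,dx+\sum_v\mu_v\,\delta_v .
\end{equation}
It satisfies $E^{(1)}=a$ and $\dv E^{(2)}=\rho$.
\end{lem}

\begin{proof}
Set $E^{(1)}=a$. By Lemma \ref{lem:graph} there is $E^{(2)}$ with $\dv E^{(2)}=\rho$ and $PE^{(2)}=0$. Suppose that $E^{(k)}$ has been constructed for some $k\geq2$, with $PE^{(k)}=0$. The charge $[E^{(k)},b]\,dx$ has total mass $\sum_i\big[\int\eta_iE^{(k)}dx,\,b_i\big]=0$. It is therefore the divergence of a field $E^{(k+1)}$ with $PE^{(k+1)}=0$.
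\end{proof}

The field $b$ has a constant value $b_e$ on the edge $e$. Set $T_e(x)=\exp(xb_e)$. The second equation in \eqref{eq:gauss} says that
\begin{equation}\label{eq:transport}
E_e(x)=T_e(x)^{-1}E_e(0)\,T_e(x),\qquad \sum_{h\text{ at }v}E_h=\mu_v .
\end{equation}

We use these relations to build a representation of the fundamental groupoid. Choose a point $p_v$ in each $S_v$ and a point $p_h$ on each boundary circle. Let $\Pi$ be the fundamental groupoid of $\Sigma$ on these points. By van Kampen's theorem it is generated by
\begin{itemize}
\item loops $A_{v,j},B_{v,j}$ at $p_v$ and paths $q_h$ from $p_v$ to $p_h$, inside $S_v$;
\item the boundary loops $c_h$ at $p_h$, oriented as the boundary of $S_v$;
\item an arc $s_e$ from $p_{e^-}$ to $p_{e^+}$ across each annulus.
\end{itemize}
For suitable choices, the relations are
\begin{equation}\label{eq:relations}
\prod_j(A_{v,j},B_{v,j})=\prod_{h\text{ at }v}q_hc_hq_h^{-1},\qquad c_{e^+}=s_e^{-1}c_{e^-}^{-1}s_e .
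\end{equation}
We fix the handedness so that $\phi$ sends $s_e$ to $c_{e^-}^{n_e}s_e$ and fixes the other generators. The opposite convention replaces $\phi$ by $\phi^{-1}$, which has the same fixed points in $\cE/F^{n+1}\fd$.

The next lemma is the usual construction of special expansions, compare \cite{Ms}. Fix $v$ and drop it from the double indices. Let $\fF_v$ be the completed free Lie algebra on the $\alpha_j,\beta_j$, in weight one, and on symbols $z_h$ for the half-edges at $v$, in weight two.

\begin{lem}\label{lem:special}
There are elements $\bar A_j,\bar B_j,\bar q_h\in\exp\fF_v$, with $\log\bar A_j\equiv\alpha_j$ and $\log\bar B_j\equiv\beta_j$ modulo weight $\geq2$, such that
\[ \prod_j(\bar A_j,\bar B_j)=\exp\Big(\mu_v-\sum_hz_h\Big)\prod_h\bar q_h\exp(z_h)\,\bar q_h^{-1}. \]
\end{lem}

\begin{proof}
The choice $\bar A_j=\exp\alpha_j$, $\bar B_j=\exp\beta_j$, $\bar q_h=1$ solves the equation modulo weight $\geq3$. Suppose it is solved modulo weight $\geq k$, with $k\geq3$. There are no generators of weight $k$, so the error in weight $k$ is a sum of terms $[\alpha_j,w]$, $[w,\beta_j]$ and $[w',z_h]$, with $w$ of weight $k-1$ and $w'$ of weight $k-2$. These are removed by adding $\pm w$ to $\log\bar B_j$, adding $\pm w$ to $\log\bar A_j$, and multiplying $\bar q_h$ on the left by $\exp(\pm w')$, respectively. The corrections converge.
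\end{proof}

Let $\iota_v\colon\fF_v\to\fL$ be the identity on $H_v$ and send $z_h$ to $E_h$. By \eqref{eq:transport} it kills $\mu_v-\sum_hz_h$. Therefore the formulas
\begin{gather*}
\theta(A_{v,j})=\iota_v(\bar A_j),\qquad \theta(B_{v,j})=\iota_v(\bar B_j),\qquad \theta(q_h)=\iota_v(\bar q_h),\\
\theta(c_h)=\exp E_h,\qquad \theta(s_e)=T_e(n_e)
\end{gather*}
respect the first relation in \eqref{eq:relations}. They respect the second one by \eqref{eq:transport}, since $E_{e^+}=-E_e(n_e)$. So they define a functor $\theta\colon\Pi\to\exp\fL$.

\begin{lem}\label{lem:iso}
The restriction of $\theta$ to $\pi_1(\Sigma,p_{v_0})$ induces an isomorphism $\fp\simeq\fL$.
\end{lem}

\begin{proof}
Consider the induced map $H_1(\Sigma,\bR)\to H$. The loops $c_{e^-}$ go to the values of the field $a$, and these span the same space as the $a_i$. Modulo this space, $A_{v,j}$ and $B_{v,j}$ go to $\alpha_{v,j}$ and $\beta_{v,j}$. Modulo all the preceding elements, a loop which follows a cycle $\eta\in H_1(G,\bZ)$ goes to $\sum_i\big(\int\eta\,\eta_i\,dx\big)b_i$. Hence $\fp\to\fL$ is surjective. By \eqref{eq:surface}, the nilpotent quotients of the two Lie algebras have the same dimensions.
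\end{proof}

\subsection{The normal form}

From now on we identify $\fp$ with $\fL$ by means of $\theta$. The multitwist fixes $p_{v_0}$ and is unipotent on homology, so it has a logarithm $N$, which is a derivation of $\fL$. We write $N_k$ for its component of degree $k$, and also for the class of this component in $\fd_k$.

\begin{thm}\label{thm:normal}
There is a unique $\fL^{(2)}$-valued potential $u$ with $\dv u'=\rho$ and $u(v_0)=0$. The derivation $N_0$ sends $b_i$ to $a_i$ and kills the other generators. Moreover $N_1=0$, and
\begin{gather*}
N_2(a_i)=\int\eta_i\,[u,a]\,dx,\qquad N_2(b_i)=\int\eta_i\,[u,b]\,dx,\\
N_2(w)=[u(v),w]\quad\text{for } w\in H_v .
\end{gather*}
\end{thm}

\begin{proof}
Uniqueness of $u$ follows from Lemma \ref{lem:graph}, and existence will come out of the computation.

For $t\in\bR$, let $\theta_t\colon\Pi\to\exp\fL$ be obtained from $\theta$ by replacing $\theta(s_e)$ with $\exp(tn_eE_e(0))\,T_e(n_e)$. Let $\dot\theta$ be its derivative at $t=0$. For a loop $\gamma$ at $p_{v_0}$ and an integer $t$ we have
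\[ \theta_t(\gamma)=\theta(\phi^t\gamma)=\exp(tN)\,\theta(\gamma). \]
The two outer terms are polynomial in $t$ in each degree, so $\dot\theta(\gamma)=N\theta(\gamma)$ for such loops.

For a base point $p$, choose a path $\gamma$ from $p_{v_0}$ to $p$ and set
\[ \psi_p=\theta(\gamma)^{-1}\big(\dot\theta(\gamma)-N\theta(\gamma)\big). \]
This is a difference of logarithmic derivatives, so it lies in $\fL$. Both $\dot\theta$ and $N\theta$ satisfy the Leibniz rule for the composition of paths. It follows that $\psi_p$ does not depend on the chosen path, that $\psi_{p_{v_0}}=0$, and that
\begin{equation}\label{eq:gauge}
N\theta(\gamma)=\dot\theta(\gamma)+\psi_p\,\theta(\gamma)-\theta(\gamma)\,\psi_{p'}
\end{equation}
for every path $\gamma$ from $p$ to $p'$. We write $\psi_v=\psi_{p_v}$.

We first apply \eqref{eq:gauge} inside $S_v$, where $\dot\theta=0$. For loops at $p_v$ it says that $N$ agrees with $\ad\psi_v$ on their images. The elements $\log\bar A_j$, $\log\bar B_j$ and $\bar q_hz_h\bar q_h^{-1}$ generate $\fF_v$ topologically, because their terms of lowest weight are the generators. Hence
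\begin{equation}\label{eq:vertex}
N=\ad\psi_v\quad\text{on }\iota_v(\fF_v).
\end{equation}
In particular this holds on $H_v$ and on the elements $E_h$ with $h$ at $v$. Comparing \eqref{eq:vertex} with \eqref{eq:gauge} for $\gamma=q_h$, we also get $\psi_{p_h}=\psi_v$.

Now let $e$ be an edge from $v$ to $v'$, and write $T=T_e(x)$. Define an $\fL$-valued function on $e$ by
\[ \psi(x)=T^{-1}\big(\psi_v+xE_e(0)\big)T-T^{-1}N(T). \]
Then $\psi(0)=\psi_v$, and \eqref{eq:gauge} for $\gamma=s_e$ gives $\psi(n_e)=\psi_{v'}$. So these functions glue to a potential $\psi$ on $G$, which vanishes at $v_0$. The derivative of $T^{-1}N(T)$ with respect to $x$ is $[T^{-1}N(T),b]+N(b)$. Using \eqref{eq:transport}, we find
\begin{equation}\label{eq:Nb}
\psi'=[\psi,b]+E-N(b).
\end{equation}
Next we apply $N$ to $E=T^{-1}E_e(0)T$ and use \eqref{eq:vertex}. This gives
\begin{equation}\label{eq:NE}
N(E)=\big[T^{-1}\psi_vT-T^{-1}N(T),\,E\big]=[\psi-xE,E]=[\psi,E].
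\end{equation}

We have $N(b)=\sum_i\eta_iN(b_i)$, $PE=a$ and $P\psi'=0$. Integrating \eqref{eq:Nb} and \eqref{eq:NE} against $\eta_i$ therefore yields
\begin{equation}\label{eq:generators}
N(b_i)=a_i+\int\eta_i\,[\psi,b]\,dx,\qquad N(a_i)=\int\eta_i\,[\psi,E]\,dx,
\end{equation}
while applying $1-P$ to \eqref{eq:Nb} yields
\[ \psi'=E-a+(1-P)[\psi,b]. \]
In degree one, the last equation says that $\psi^{(1)}$ is constant, hence zero. In degree two, it then says that $u=\psi^{(2)}$ has derivative $E^{(2)}$, so that $\dv u'=\rho$. The formulas for $N_0$, $N_1$ and $N_2$ are now the parts of degree one, two and three of \eqref{eq:vertex} and \eqref{eq:generators}.
\end{proof}

\section{The obstruction as an energy}\label{sect:energy}

We keep the notation of Section \ref{sect:multitwist} and verify the hypotheses of Lemma \ref{lem:unipotent}.

Let $\Lambda$ be the derivation of $\bL(H)$ which sends $a_i$ to $b_i$ and kills the other generators. It kills $\omega$, so it acts on $\fL$. The derivations $N_0$, $[N_0,\Lambda]$ and $\Lambda$ define an action of $\fsl_2$, which is trivial if $r=0$.

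\begin{lem}\label{lem:invariant}
The derivation $N_2$ commutes with this action of $\fsl_2$.
\end{lem}

\begin{proof}
Both $N_0$ and $\Lambda$ kill $[a,b]$ and the $\mu_v$, so they kill $\rho$. By the uniqueness in Theorem \ref{thm:normal}, they kill all the values of $u$. The formulas for $N_2$ then show that it commutes with $N_0$ and $\Lambda$ on each generator.
\end{proof}

It remains to show that $N_2$ is not inner. List the pairs $(a_i,b_i)$ and $(\alpha_{v,j},\beta_{v,j})$ as $(x_1,y_1),\dots,(x_g,y_g)$, so that $\omega=\sum_j[x_j,y_j]$. Consider $\bR^3$ with the cross product and its invariant scalar product. Given a Lie algebra map $\chi\colon\bL(H)/(\omega)\to\bR^3$ and a derivation $\delta$ of degree two, set
\[ W_\chi(\delta)=\sum_{j=1}^g\Big(\big\langle\chi(\delta x_j),\chi(y_j)\big\rangle-\big\langle\chi(\delta y_j),\chi(x_j)\big\rangle\Big). \]

\begin{prop}\label{prop:energy}
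The linear form $W_\chi$ vanishes on inner derivations, and
\[ W_\chi(N_2)=-2\int\big|\chi(u')\big|^2dx . \]
In particular, $N_2$ is not inner if the charge $\chi(\rho)$ is non-zero.
\end{prop}

\begin{proof}
For $X,Y,Z\in\bR^3$ we have
\[ \langle[Z,X],Y\rangle-\langle[Z,Y],X\rangle=2\langle Z,[X,Y]\rangle. \]
Hence $W_\chi(\ad z)=2\langle\chi(z),\chi(\omega)\rangle=0$. We now omit $\chi$ from the notation. By Theorem \ref{thm:normal}, the pairs $(a_i,b_i)$ contribute
\[ \int\big(\langle[u,a],b\rangle-\langle[u,b],a\rangle\big)\,dx=2\int\langle u,[a,b]\rangle\,dx \]
to $W_\chi(N_2)$, and the pairs in $H_v$ contribute $2\langle u(v),\mu_v\rangle$. The total is
\[ 2\int\langle u,\rho\rangle=2\int\langle u,\dv u'\rangle=-2\int|u'|^2dx \]
by Lemma \ref{lem:graph}. If this is zero, then $\chi(u')=0$, and so $\chi(\rho)=0$.
\end{proof}

\begin{thm}\label{thm:local}
Let $\phi$ be a positive multitwist of a closed surface of genus $g\geq2$. Over any field of characteristic zero, $K_\phi^{\leq1}=0$ and $K_\phi^{\leq2}\neq0$.
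\end{thm}

\begin{proof}
As observed in Section \ref{sect:kaledin}, we may work over $\bR$. By Theorem \ref{thm:normal}, Lemmas \ref{lem:unipotent} and \ref{lem:invariant}, and Proposition \ref{prop:energy}, it is enough to find $\chi$ with $\chi(\rho)\neq0$.

Attach a probability measure $m_j$ on $G$ to each pair $(x_j,y_j)$, namely $\eta_i^2\,dx$ to the pair $(a_i,b_i)$, and $\delta_v$ to a pair in $H_v$. Choose $X,Y\in\bR^3$ with $[X,Y]\neq0$. For indices $j\neq k$, define $\chi$ by
\[ (x_j,y_j)\mapsto(X,Y),\qquad (x_k,y_k)\mapsto(Y,X), \]
sending the other generators to zero. Then $\chi(\omega)=0$, as required. The mixed terms in $\chi([a,b])$ are multiples of $[X,X]$ and $[Y,Y]$, so
\[ \chi(\rho)=(m_j-m_k)\,[X,Y]. \]
We therefore need two distinct measures among the $m_j$.

If $r\geq2$, we can choose the orthonormal basis at the outset so that $\eta_1^2\neq\eta_2^2$. Indeed, if $\eta_1^2=\eta_2^2$, then the fields $(\eta_1\pm\eta_2)/\sqrt2$ are supported on disjoint sets of edges, and we use them instead. If $r=1$, some vertex has positive genus because $g\geq2$, and $\delta_v\neq\eta_1^2\,dx$. If $r=0$, then $G$ is a tree with at least two leaves. Each leaf has positive genus, since none of the curves bounds a disc, and this gives two distinct Dirac masses.
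\end{proof}

\section{A formality criterion for families of curves}\label{sect:criterion}

\subsection{The main theorem}

Families without singular fibres are handled by a theorem of Morita. Let $g\geq3$, let $\Mod_g$ be the mapping class group, and put $V=\Lambda^3H_1(\Sigma)/H_1(\Sigma)$. Let $\lambda\in H^2(\Mod_g,\bK)$ be the first Chern class of the Hodge bundle.

\begin{thm}[Morita \cite{Mo1,Mo2}, see also \cite{HR}]\label{thm:morita}
There is a class $\kappa\in H^1(\Mod_g,V)$ whose restriction to the Torelli group is the Johnson homomorphism. There is an invariant skew form on $V$ which sends $\kappa\cup\kappa$ to a non-zero multiple of $\lambda$.
\end{thm}

\begin{lem}\label{lem:compact}
Let $\pi$ be a family of curves of genus $g\geq2$ over a smooth projective curve $B$. If $K_\pi^{\leq1}=0$, then $\pi$ is isotrivial.
\end{lem}

\begin{proof}
The coarse moduli space of curves of genus two is affine, so we may assume $g\geq3$. Recall that $F^1\fd/F^2\fd\simeq V$, and that the Johnson homomorphism sends an element $\gamma$ of the Torelli group to the class of $\log\gamma$. Modulo $F^2\fd$ we have $\gamma\cdot\epsilon-\epsilon\equiv[\log\gamma,\epsilon]\equiv-\log\gamma$. Thus $K^{\leq1}_{\Mod_g}$ and $-\kappa$ agree on the Torelli group. They are then equal, because $H^1(\mathrm{Sp}_{2g}(\bZ),V)=0$: the central element $-1$ acts on $V$ by $-1$.

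By Theorem \ref{thm:morita}, the hypothesis implies that $\lambda$ has degree zero on $B$. Since $\lambda$ is ample on the coarse moduli space of smooth curves, the moduli map is constant.
\end{proof}

\begin{thm}\label{thm:main}
Let $\pi\colon X\to B$ be a family of curves of genus $g\geq2$. The following are equivalent:
\begin{enumerate}
\item $\pi$ is formal;
\item $K_\pi=0$;
\item $K_\pi^{\leq2}=0$;
\item $\pi$ is isotrivial.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is Proposition \ref{prop:formal}, and $(2)\Rightarrow(3)$ is clear.

Suppose that $(3)$ holds and that $\pi$ is not isotrivial. Condition $(3)$ is preserved by base change. We may therefore assume that $B$ is a curve with non-constant moduli map. By stable reduction \cite{DM}, we may also assume that $\pi$ extends to a family of stable curves over the smooth compactification $\bar B$.

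If this extension has a singular fibre, the Picard--Lefschetz formula shows that the monodromy around it is a positive multitwist. A node with local equation $xy=t^n$ contributes the $n$-th power of the twist along its vanishing cycle, and no vanishing cycle bounds a disc because the fibre is stable. This contradicts Theorem \ref{thm:local}. Otherwise the extension is smooth. The map $\pi_1(B)\to\pi_1(\bar B)$ is surjective, so the extension still satisfies $(3)$. This contradicts Lemma \ref{lem:compact}, and proves $(3)\Rightarrow(4)$.

Finally, let $\pi$ be isotrivial with fibre $Y$. The group $\Aut(Y)$ is finite, and $X=(Y\times B')/\Aut(Y)$ for an \'etale $\Aut(Y)$-torsor $B'\to B$. Hence $\cA_\pi$ is quasi-isomorphic to the locally constant sheaf defined by the action of $\Aut(Y)$ on $\APL(Y)$. On smooth projective varieties, $\APL$ is joined to cohomology by a chain of \emph{natural} quasi-isomorphisms of commutative dg algebras: see \cite{DGMS} over $\bR$, and \cite{CH} over $\bQ$. For $Y$ this chain is $\Aut(Y)$-equivariant, so it defines a chain of locally constant sheaves on $B$. This proves $(4)\Rightarrow(1)$.
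\end{proof}

\subsection{Families of higher dimension}

The criterion transfers to families which fibre over a family of curves.

\begin{cor}\label{cor:pencil}
Let $X\to B$ be a formal family of any relative dimension. Suppose that it factors through a surjective morphism $X\to\cC$ with connected fibres, where $\cC\to B$ is a family of curves of genus at least two. Then $\cC\to B$ is isotrivial.
\end{cor}

\begin{proof}
Let $Y\to C$ be the induced map of fibres. It gives a surjection $f\colon\fp(Y)\to\fp(C)$, compatible with the outer monodromy actions. The kernel of the map from $\pi_1(Y)$ to the orbifold fundamental group of $C$ is the image of the fundamental group of a general fibre \cite{CKO}. The orbifold group has the same Malcev completion as $\pi_1(C)$. Hence $\fk=\ker f$ is topologically finitely generated as a Lie algebra.

Let $\delta$ be a derivation of $\fp(Y)$. For $y\in\fp(Y)$ and $k\in\fk$ we have $f\delta[y,k]=[fy,f\delta k]$. So $f\delta$ kills $[\fk,\fk]$, and $f\delta(\fk)$ is a finite-dimensional ideal of $\fp(C)$. A non-zero finite-dimensional ideal of a pronilpotent Lie algebra meets its centre, so $f\delta(\fk)=0$. Thus every derivation of $\fp(Y)$ descends to $\fp(C)$. The invariant Euler derivation given by Proposition \ref{prop:formal} then descends to an invariant Euler derivation, and Theorem \ref{thm:main} applies.
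\end{proof}

\subsection{Good reduction}\label{sect:reduction}

Let $L$ be a finite extension of $\bQ_p$, with absolute Galois group $G_L$ and inertia group $I_L$, and let $\ell\neq p$ be a prime. Let $C$ be a smooth projective geometrically connected curve of genus $g\geq2$ over $L$. Its geometric pro-$\ell$ fundamental group is isomorphic to the pro-$\ell$ completion of $\pi_1(\Sigma)$. We thus have an outer action of $G_L$ on the Malcev Lie algebra $\fp$ over $\bK=\bQ_\ell$.

We use the comparison theorem of \cite{AMO,Od}. If $C$ has stable reduction, with nodes of thickness $n_e$, the isomorphism above can be chosen so that some element of $I_L$ acts, up to an inner automorphism, as the multitwist $\prod_e\tau_e^{n_e}$ along the vanishing cycles.

\begin{cor}\label{cor:reduction}
The following are equivalent:
\begin{enumerate}
\item $C$ has potentially good reduction;
\item $K_{G_L}=0$;
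\item $K_{I_L}^{\leq2}=0$.
\end{enumerate}
\end{cor}

\begin{proof}
The implication $(2)\Rightarrow(3)$ is clear. Assume $(3)$, and pass to a finite extension over which $C$ has stable reduction. By the comparison theorem and Theorem \ref{thm:local}, the special fibre has no node. This gives $(1)$.

Assume that $C$ has good reduction over a finite Galois extension $L'$. The outer action then factors through $G_L/I_{L'}$, which is an extension of $\widehat\bZ$ by a finite group. Some positive power $\sigma$ of a Frobenius element is central in this group and lies in the image of $G_{L'}$. By Weil's theorem, the eigenvalues of $\sigma$ on $\fp/\fp^2$ all have the same complex absolute value $q\neq1$. Those on $F^k\fd/F^{k+1}\fd$ have absolute value $q^k$, so $\sigma-1$ is invertible on $F^1\fd$. Hence $\sigma$ has a unique fixed point in $\cE$. Since $\sigma$ is central, this point is fixed by $G_L$.
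\end{proof}

\section{Examples}

\subsection{Separating twists}

Let $G$ be a single edge of length $n$ joining $v_0$ to a second vertex $v$. Then $\rho=\mu_v(\delta_v-\delta_{v_0})$, and $u$ is linear with $u(v)=-n\mu_v$. We find $N_0=0$ and
\[ N_2=-n\ad\mu_v\ \text{ on }H_v,\qquad N_2=0\ \text{ on }H_{v_0}. \]
This is the familiar value of the second Johnson homomorphism on a separating twist. More generally, when $G$ is a tree we have $N_0=0$, and Theorem \ref{thm:local} amounts to saying that $\phi$ is not inner on $\fp/\fp^4$. We recover the fact on which Oda's criterion rests.

\subsection{Non-separating twists}

Let $G$ be a single loop of length $n$ at $v_0$. Then $\eta_1=1/\sqrt n$, and
\[ \rho=[a_1,b_1]\Big(\frac{dx}{n}-\delta_{v_0}\Big),\qquad u(x)=\frac{x(x-n)}{2n}\,[a_1,b_1]. \]
Therefore
\[ N_2=-\frac n{12}\ad[a_1,b_1]\ \text{ on } a_1 \text{ and } b_1,\qquad N_2=0\ \text{ on }H_{v_0}. \]
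This is one twelfth of the value for the separating twist around the same handle. It agrees with the classical relation which writes that separating twist as a product of twelve non-separating ones. In genus one $[a_1,b_1]=\omega=0$ and the obstruction disappears, so the hypothesis $g\geq2$ in Theorem \ref{thm:local} is necessary.

\subsection{Hyperelliptic families}

The monodromy of a family of hyperelliptic curves commutes with the hyperelliptic involution. This involution acts by $-1$ on $F^1\fd/F^2\fd$, so it has a unique fixed point in $\cE/F^2\fd$, and the monodromy fixes that point as well. Hence $K_\pi^{\leq1}=0$ for every hyperelliptic family. By Theorem \ref{thm:main}, $K_\pi^{\leq2}\neq0$ unless the family is isotrivial. The truncation in Theorem \ref{thm:main} therefore cannot be lowered in any genus.

\end{document}
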